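# The size of a thermal region needed for an avalanche in isolated many-body localized chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Can a thermal region of $P$ spins thermalize an isolated, strongly disordered chain of $L$ spins? Simulations of the Heisenberg chain have suggested a threshold near $P/L=0.1$ and an intermediate phase that disappears at large $L$. We treat the question rigorously. If the surrounding chain has a sufficiently narrow logarithmic light cone, an arbitrary inclusion affects the long-time magnetization only within a distance proportional to $P$, uniformly in $L$. At disorder strength $W$, an avalanche then requires $P/L\ge1-C/\ln W$. Below this threshold, a random-matrix inclusion gives a normalized eigenstate entanglement $P/L+O(1/\ln W)$, so the intermediate phase survives in the thermodynamic limit. For the standard Heisenberg chain with $L$ up to a power of $W$, these results are unconditional, and a matching bound shows that the threshold is $1-\Theta(1/\ln W)$. At fixed $W$ and for all $L$, the bounds below threshold hold for random exchange couplings under the limited level attraction assumption.

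## I. Introduction

Strong disorder can prevent an interacting spin chain from thermalizing at any energy. This many-body localized (MBL) phase has quasi-local integrals of motion, area-law eigenstates and a light cone that widens logarithmically in time [1]. Its main known instability is the avalanche, in which a thermal region absorbs nearby spins and thereby becomes a better bath for the next ones [2,3]. We ask how large the region must be for this process to reach the ends of the chain.

The heuristic theory of De Roeck and Huveneers [2] predicts that, deep in the localized phase, the region absorbs a number of spins proportional to its size. Numerical tests either attach a Markovian bath [4] or plant a weakly disordered region in an isolated chain [5,6]. Sajid, Yousefjani and Bayat [6] studied the planted Heisenberg chain for $L\le16$. They concluded that an avalanche needs $P/L$ above a threshold of about $0.1$. They also found an intermediate phase, which they expected to vanish as $L\to\infty$.

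Rigorous work has concentrated on statistically homogeneous chains. Imbrie [7] developed a multiscale construction under the assumption of limited level attraction (LLA). Localization of resonance-free segments is known unconditionally [8], and MBL under LLA has recently been proved for chains with random fields and random couplings [9,10]. These theorems do not allow an arbitrary inclusion. For a planted region, a change of measure in Ref. [9] gives control only beyond a distance of order $P^{1/\theta}$ with $\theta<1$, which yields no threshold in $P/L$. Localization next to a bath has been proved in the quantum sun model [11], whose outer spins do not interact with one another. Slow propagation is also known to survive local perturbations [12], but such bounds do not reach infinite times.

Here we prove that any inclusion, thermal or not, has a reach of order $P/\ln W$ in a strongly localized interacting chain. The bound holds for all eigenstates and all times. It proves the first conclusion of Ref. [6] at large $W$, with a threshold that tends to one. We also show that the intermediate phase persists for a random-matrix inclusion, and that such an inclusion does thermalize the chain when $P/L$ is close enough to one. The hypotheses are stated in Sec. II, and the remaining gaps are listed in Sec. V.

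## II. Model and methodology

The chain has $L=P+2N$ spins, with $P\ge2$ even. The central $P$ sites form the inclusion. The other sites form the *host* and are labeled $x=\pm1,\dots,\pm N$ by their distance from it. In units of the disorder strength $W\ge2$,

$$
H=\frac1W\sum_{\langle xx'\rangle}J_{xx'}\,\boldsymbol\sigma_x\cdot\boldsymbol\sigma_{x'}+\sum_{x\in\rm host}r_xZ_x+B. \tag{1}
$$

The first sum runs over bonds with at least one end in the host, and $Z_x=\sigma^z_x$. The fields $r_x$ are independent and uniform on $[-1,1]$. The couplings $J\in[0,1]$ are i.i.d. and independent of the fields. The operator $B$ is any Hermitian operator on the inclusion that is independent of the host disorder. Its norm is unrestricted.

Two inclusions are of special interest.

- The *planted* inclusion is a Heisenberg segment with the same exchange law as the host and fields $(w/W)r_x$, with $w=0.5$. For $J\equiv1$ this is the model of Ref. [6].
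- The *GUE* inclusion is $B=\lambda G$, where $\lambda>0$ and $G$ is a GUE matrix with $\mathbb E|G_{ij}|^2=2^{-P}$.

In both cases the spectrum is almost surely simple, because the discriminant is a nonzero polynomial in the continuous random parameters.

We measure the localization of the host by its light cone. For an isolated host segment of $n\ge2$ sites, define

$$
\varepsilon_n=\max_{\alpha,\beta}\sup_t\frac{\|[\sigma_1^\alpha(t),\sigma_n^\beta]\|}{1+|t|}.
$$

For a rate $\kappa\ge42$, set

$$
p_n=\mathbb P(\varepsilon_n>e^{-\kappa n}),\qquad q_m=\sum_{n=m}^Np_n,\qquad 
\eta=\min_{m\ge2}\Big(\frac{e^{\kappa m/5}}W+e^{-\kappa m/20}+q_m\Big). \tag{2}
$$

The host has a logarithmic light cone of rate $\kappa$ if $\sum_np_n<\infty$. None of these quantities involves the inclusion. Below, $C$ and $c$ denote positive constants independent of $L$, $P$, $W$, $\kappa$ and $B$.

**Proposition 1.** For large $W$ the following hold.

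**(A)** Let $J\equiv1$. There is $c_0>0$ such that, for $L\le W^{c_0}$, one can take $\kappa=c\ln W$ with $\eta\le W^{-2c_0}$.

**(B)** Let $J$ be uniform on $[0,1]$. Assume LLA: a host segment of $n$ sites, with fields shifted to $[0,1]$, has a level spacing below $s$ with probability at most $C_0^ns^\nu$, where $C_0,\nu>0$ do not depend on $W$. Then for all $L$ one can take $\kappa=c\ln W$, with $p_n\le CW^{-cn^\theta}$ for some $\theta\in(0,1)$, and $\eta\le CW^{-c}$.

**(C)** Let $\mathbb P(J<e^{-s})\ge cs^{-u}$ for $s\ge1$, with $0<u<1$. Then $\sum_np_n<\infty$ for every $\kappa$. At fixed $\kappa$, $\eta\to0$ as $W\to\infty$, uniformly in $L$.

Parts (A) and (B) follow from Refs. [8] and [9], and part (C) is elementary. The derivation is in Appendix A. We refer to these cases as hosts (A), (B) and (C).

We use two diagnostics. The first is the infinite-time average $\bar Z_x$ of $Z_x(t)$, which is an exact integral of motion [13]. We write $\bar Z_x^0$ for the same average with the inclusion disconnected. The second is the half-chain entanglement entropy $S$, compared with the Page value $S_{\rm P}=\frac L2\ln2-O(1)$ [14].

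## III. Static analysis

We first bound the reach of the inclusion. By symmetry, take $x>0$.

**Theorem 1.** Let $\ell_*=14P/\kappa$. For every inclusion and every $L$,

$$
\mathbb E\|\bar Z_x-\bar Z_x^0\|\le Ce^{-\kappa(x-\ell_*)/20}+Cq_{x-1}\qquad(x\ge3), \tag{3}
$$

$$
\mathbb E\|\bar Z_x-Z_x\|\le C\eta+Ce^{-\kappa(x-\ell_*)/20}. \tag{4}
$$

Moreover, $\mathbb E\|\bar Z^0_x-Z_x\|\le C\eta$.

These are operator norms, so they cover all states at once. The proof separates the spin dynamics into frequency shells. The light cone confines each shell to a finite box, and the random field at $x$ makes low frequencies unlikely in that box. We need one lemma for each step. The first is in the spirit of Ref. [12].

**Lemma 1.** Let a host segment of $n$ sites be joined at its ends, by exchange bonds $V_1$ and $V_n$, to two arbitrary systems. If $O$ acts on the system attached by $V_1$, then deleting $V_n$ changes $O(t)$ by at most $\varepsilon_n(1+|t|)^3\|O\|$.

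*Proof.* Write the Hamiltonian as $H_0+V_1+V_n$, put $H_1=H_0+V_1$, and take $t>0$. By Duhamel's formula, the change is at most

$$
\int_0^t\|[e^{-iH_1s}V_ne^{iH_1s},O]\|\,ds .
$$

The operator $V_n^0(s)=e^{-iH_0s}V_ne^{iH_0s}$ commutes with $O$. A second use of Duhamel's formula gives

$$
\|e^{-iH_1s}V_ne^{iH_1s}-V_n^0(s)\|\le\int_0^s\|[V_1,V_n^0(s')]\|\,ds'.
$$

Under $H_0$ the three systems evolve separately. Only the commutators $[\sigma_1^\alpha,\sigma_n^\beta(-s')]$ contribute, so the integrand is at most $9W^{-2}\varepsilon_n(1+s')$. The total change is at most $3W^{-2}\varepsilon_n(3t^2+t^3)\|O\|$. ∎

The second lemma uses Fan's variational principle [15]. Bounding a field-averaged susceptibility by convexity is a standard device for random-field systems [16].

**Lemma 2.** Let $A$ and $Z$ be Hermitian $D\times D$ matrices with $\|Z\|\le1$. Let $E_k$ be the ordered eigenvalues of $A+rZ$, and $Z_{jk}$ the matrix elements in its eigenbasis. Then

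$$
\int dr\sum_{E_j\ne E_k}\frac{|Z_{jk}|^2}{|E_j-E_k|}\le D^2. \tag{5}
$$

For almost every $r$, the compression of $Z$ to each eigenspace is a scalar.

*Proof.* The sum $\Phi_m(r)=E_1+\dots+E_m$ is the minimum of $\operatorname{tr}\Pi(A+rZ)$ over projections $\Pi$ of rank $m$. It is therefore concave, with slope in $[-m,m]$, so $\int(-\Phi_m'')\,dr\le2m$. Wherever $E_m<E_{m+1}$, second-order perturbation theory gives

$$
-\Phi_m''=2\sum_{j\le m<k}\frac{|Z_{jk}|^2}{E_k-E_j}.
$$

Every pair with $E_j<E_k$ occurs for at least one such $m$. Summing over $m<D$ proves Eq. (5).

The eigenvalues of the compression of $Z$ are the slopes of the analytic eigenvalue branches that meet in that eigenspace. Distinct branches meet only at isolated values of $r$, which gives the last statement. ∎

*Proof of Theorem 1.* Put $\Omega_n=e^{-\kappa n/5}$ and introduce Gaussian time filters [17],

$$
F_n(O)=\frac{\Omega_n}{\sqrt{2\pi}}\int e^{-\Omega_n^2t^2/2}O(t)\,dt,\qquad\Delta_n=F_n-F_{n+1}.
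$$

Then $F_m(O)-\bar O=\sum_{n\ge m}\Delta_n(O)$. The map $\Delta_n$ multiplies a matrix element of frequency $\omega$ by a number $\mu_n(\omega)$ that satisfies

$$
\mu_n(0)=0,\qquad\mu_n(\omega)^2\le e^{-\omega^2/\Omega_n^2}\le\Omega_n/|\omega|. \tag{6}
$$

Fix $n\ge2$. We cut out a box around $x$ as follows.

- On the right, delete the bond beyond the segment $[x+1,x+n]$.
- On the left, if $n<x$, delete the bond beyond $[x-n,x-1]$. If $n\ge x$, delete the bond beyond $[-n,-1]$.
- If the chain ends first, delete nothing on that side.

The box has dimension $D\le8^n$ when $n<x$, and $D\le2^P8^n$ otherwise.

Except with probability $2p_n$, both segments have $\varepsilon_n\le e^{-\kappa n}$. By Lemma 1, the cuts then change $\Delta_n(Z_x)$ by at most $C\Omega_{n+1}^{-3}e^{-\kappa n}\le Ce^{-\kappa n/10}$. On the exceptional event the change is at most $4$.

Inside the box, bound the operator norm by the Hilbert–Schmidt norm. Apply Eq. (6), and average over $r_x$ with Lemma 2. This gives

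$$
\mathbb E\|\Delta_n^{\rm box}(Z_x)\|\le\sqrt{\Omega_n}\,D .
$$

Since $\kappa\ge42>20\ln8$, we obtain

$$
\mathbb E\|\Delta_n(Z_x)\|\le Cp_n+Ce^{-\kappa n/20}\times\begin{cases}1,&n<x,\\2^P,&n\ge x,\end{cases} \tag{7}
$$

where the term $p_n$ is absent for $n>N$. With the inclusion disconnected, Eq. (7) holds without the factor $2^P$. Note also that $2^P\le e^{\kappa\ell_*/20}$.

Since $\|[H,Z_x]\|\le8/W$, we have $\|Z_x-F_m(Z_x)\|\le8/(W\Omega_m)$. Adding Eq. (7) over $n\ge m$ and minimizing over $m$ proves Eq. (4) and the bound for $\bar Z_x^0$.

For Eq. (3), apply Lemma 1 to the segment $[1,x-1]$. Except with probability $p_{x-1}$, disconnecting the inclusion changes $F_x(Z_x)$ by at most

$$
C\Omega_x^{-3}e^{-\kappa(x-1)}\le Ce^{-\kappa x/20}.
$$

Now add Eq. (7) over $n\ge x$ for both Hamiltonians. ∎

By the last part of Lemma 2, every eigenstate $\psi$ is almost surely an eigenvector of $\bar Z_x$. Hence

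$$
|\langle Z_x\rangle_\psi|\ge1-\delta_x,\qquad\delta_x=\|\bar Z_x-Z_x\|. \tag{8}
$$

When $\eta$ is small, spins beyond $\ell_*$ are therefore almost fully polarized in all eigenstates, with high probability at each site. They make up a positive fraction of the chain whenever

$$
\frac PL<\frac{\kappa}{\kappa+28}. \tag{9}
$$

For hosts (A) and (B), the right side is $1-O(1/\ln W)$. For host (C), Eq. (3) holds with arbitrarily large $\kappa$ at the same $W$. Thus, at fixed large $W$ and $L\to\infty$, no inclusion with a fixed ratio $P/L<1$ thermalizes that host.

We next determine the entanglement below the threshold.

**Theorem 2.**

(i) For every inclusion,

$$
\mathbb E\max_\psi S(\psi)\le\Big(1+\frac{28}\kappa\Big)\frac P2\ln2+CN\sqrt\eta+C, \tag{10}
$$

where the maximum runs over all eigenstates.

(ii) For host (A) with any inclusion, and for host (B) with the planted inclusion,

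$$
\mathbb E\max_\psi S(\psi)\le\Big(1+\frac C{\ln W}\Big)\frac P2\ln2+C. \tag{11}
$$

(iii) For the GUE inclusion and any host, the $k$th eigenstate satisfies $\mathbb E\,S(\psi_k)\ge(\frac P2-2)\ln2$ for every $k$.

*Proof.* The entropy of a two-valued variable with mean $v$ obeys

$$
s(v)\le\min\big(\ln2,\sqrt{1-|v|}\big).
$$

By subadditivity, $S\le\frac P2\ln2+\sum_{x=1}^Ns(\langle Z_x\rangle)$. Use $\ln2$ for $x\le\ell_*$. For the other sites use Eqs. (4) and (8) and Jensen's inequality. This proves (i). It also proves (ii) for host (A), where $N\sqrt\eta\le1$. Host (B) is treated in Appendix B.

For (iii), let $U$ be a Haar unitary on the $P-2$ interior spins of the inclusion. Conjugation by $U$ preserves the law of $H$ and maps $\psi_k$ to $U\psi_k$. Each half of the interior has dimension $m=2^{P/2-1}$. Averaged over $U$, the swap of two copies of one half becomes $\frac m{m^2+1}(1+\mathrm{swap})$, where the latter swap acts on the whole interior. The half-chain purity therefore satisfies

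$$
\mathbb E_U\operatorname{tr}\rho_{\rm half}^2=\frac m{m^2+1}\big(\operatorname{tr}\rho_-^2+\operatorname{tr}\rho_+^2\big)\le\frac2m. \tag{12}
$$

Here $\rho_\pm$ describes one side of the host together with the adjacent end spin of the inclusion. Now use $S\ge-\ln\operatorname{tr}\rho_{\rm half}^2$ and Jensen's inequality. ∎

Equation (11) does not depend on $L$. A planted region with $P=o(L)$ therefore gives $S/S_{\rm P}\to0$. At a fixed ratio $f=P/L$, the GUE inclusion in host (B) gives, on average and as $L\to\infty$,

$$
f\le S/S_{\rm P}\le f+C/\ln W. \tag{13}
$$

In host (A), where $W$ grows with $L$, the limit is exactly $f$. The eigenstates thus obey a volume law with a subthermal coefficient, while a finite fraction of the spins stays frozen. This intermediate phase does not shrink with system size. For the planted inclusion, the upper bound rules out a jump to the Page value at any $f<1-C/\ln W$.

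It remains to show that a large enough inclusion does cause an avalanche. Let $d=4^N$, and let $\rho_k$ be the reduced state of the whole host in the eigenstate $\psi_k$.

**Theorem 3.** Let $J\equiv1$, $W\ge2$ and $N\ge1$. Take the GUE inclusion with $\lambda=L^2$, and suppose that $P\ge CN\ln(LW)$. Then

$$
\mathbb E\,2^{-L}\!\!\sum_{|E_k|\le\lambda/2}\!\!\|\rho_k-\mathbb 1/d\|_1^2\le\frac C{L^2},\qquad
\mathbb E\,2^{-L}\!\!\sum_{|E_k|\le\lambda/2}\!\!\Big[\frac L2\ln2-S(\psi_k)\Big]\le C. \tag{14}
$$

The proof is in Appendix C and assumes nothing about the host fields beyond $|r_x|\le1$. By the semicircle law, the window contains a fixed positive fraction of the levels. Typical mid-spectrum eigenstates are therefore thermal on the host and have $S/S_{\rm P}\to1$.

Let $f_c$ be the smallest ratio $P/L$ at which some inclusion thermalizes the chain in this sense. For the standard Heisenberg host with $C\ln W\le L\le W^{c_0}$, Theorems 1 and 3 give, without any assumption,

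$$
\frac c{\ln W}\le1-f_c\le\frac C{\ln W}. \tag{15}
$$

## IV. Dynamical analysis

The same integrals of motion control the time evolution.

**Corollary.** For every inclusion,

$$
\mathbb E\sup_t\|Z_x(t)-Z_x\|\le C\eta+Ce^{-\kappa(x-\ell_*)/20}. \tag{16}
$$

If the host starts in a product state in the $z$ basis, such as the Néel state, then $\mathbb E\sup_tS(t)$ is bounded by the right side of Eq. (10).

*Proof.* Since $\bar Z_x$ is conserved, $\|Z_x(t)-Z_x\|\le2\delta_x$ for all $t$. Equation (4) then gives Eq. (16). For the stated initial states, $|\langle Z_x(t)\rangle|\ge1-2\delta_x$ at all times, and the proof of Theorem 2(i) applies. ∎

The thermalization front thus stops within a distance of about $\ell_*$. Beyond it, Eq. (3) shows that the long-time magnetization profile agrees with that of the disconnected host, for every initial state. For hosts (A) and (B), the saturated entanglement is at most $(P/L+C/\ln W)S_{\rm P}+C$. At large $W$ it cannot reach the Page value near $P/L=0.6$, where the plateau begins in the $W=9$ data of Ref. [6].

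## V. Conclusion

In a strongly localized chain, an arbitrary inclusion of $P$ spins has a reach of order $P/\ln W$ at most, as the heuristic avalanche theory anticipated [2]. An avalanche therefore requires the inclusion to fill all but a fraction $O(1/\ln W)$ of the system. For a random-matrix inclusion, the range of $P/L$ below this threshold is an intermediate phase with $S/S_{\rm P}\simeq P/L$.

Several points remain open.

- For uniform exchange at fixed $W$ and $L\to\infty$, our conclusions are conditional on the light cone of the host. The LLA theorems [9,10] need bond disorder, and LLA itself is unproved.
- The constants are not optimized, and the results say nothing about $W=9$.
- The entanglement lower bound and Theorem 3 concern the GUE inclusion. We have not shown that the planted region is thermal.
- Theorem 3 matches the localization bound only when $L$ is at most polynomial in $W$.
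- We have not treated the gap ratio.

## Appendix A: Light cone of the host

Replacing $H$ by $\frac12H+\frac12\sum_xZ_x$ makes the fields uniform on $[0,1]$, as in Refs. [8,9]. The added term commutes with the segment Hamiltonian and generates on-site rotations, so $\varepsilon_n$ changes only by a bounded factor. The small parameter of those papers is then of order $W^{-1/2}$.

For host (A) we use Theorem 1 of Ref. [8] and the bound on the diagonal coefficients that follows it. For a segment of $n$ sites, with probability at least $1-nW^{-c}$, there is a unitary $U$ such that $U^\dagger HU$ is a sum of diagonal terms and the following hold.

- **(U1)** A one-site Pauli operator conjugated by $U$ or $U^\dagger$ can be truncated to distance $r$ from its site with error at most $CW^{-cr}$.
- **(U2)** The diagonal terms that extend across a given interval $I$, with $|I|\ge4$, have total norm at most $CW^{-c|I|}$.

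For host (B) we use Theorem 1 and Corollaries 1 and 3 of Ref. [9]. They provide a diagonalizing unitary $U$ and a random set $\mathcal R$. An interval $I$ has at least half of its sites in $\mathcal R$ with probability at most $W^{-c|I|^\theta}$. Property (U1) holds when distance counts only the sites outside $\mathcal R$, and (U2) holds whenever $I\not\subset\mathcal R$. In addition:

- **(U3)** For $x\notin\mathcal R$, the expectation of $Z_x$ in each eigenstate $U|s\rangle$ is within $CW^{-c}$ of $s_x$.

In particular, a given instance of (U1) or (U2) fails with probability at most $2W^{-cr^\theta}$ or $W^{-c|I|^\theta}$, respectively.

The light cone now follows by the usual argument [18]. For $n\ge12$, divide the segment into thirds. Truncate $U^\dagger\sigma_1^\alpha U$ and $U^\dagger\sigma_n^\beta U$ to the outer thirds, and drop the diagonal terms that cross the middle third. The remaining diagonal terms commute with one another, and none touches both outer thirds. The truncated operators therefore commute at all times, which gives $\varepsilon_n\le CW^{-cn}$.

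For any $n\ge2$, cutting the weakest bond gives $\varepsilon_n\le12\min J/W$. This covers $n<12$.

We may thus take $\kappa=c\ln W$ with $c$ small. We find $p_n\le nW^{-c}$ for host (A) and $p_n\le CW^{-cn^\theta}$ for host (B). Choosing $m=2$ in Eq. (2) proves both statements about $\eta$.

For host (C), the weakest-bond estimate [10,19] gives

$$
p_n\le\big[1-c(\kappa n)^{-u}\big]^{n-1},
$$

which is summable for every $\kappa$. Choosing $m=\lceil2\ln W/\kappa\rceil$ shows that $\eta\to0$. ∎

## Appendix B: Size-independent entanglement bound

We prove Eq. (11) for host (B) with the planted inclusion. The full chain conserves magnetization, so we may shift the fields as in Appendix A without changing its eigenstates or $\bar Z_x$.

Let $\tau_x=UZ_xU^\dagger$ be the integrals of motion of the disconnected right host. They form a complete commuting set. The entropy of that host is at most the entropy of their joint measurement, so

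$$
S\le\frac P2\ln2+\sum_{x=1}^Ns(\langle\tau_x\rangle). \tag{B1}
$$

*Sites with $x\le C_1P$.* Here $C_1\ge7$ is a constant fixed below. By (U3), $\mathbb E\|\tau_x-\bar Z_x^0\|\le CW^{-c}$. Equation (3) then gives, for $x\ge3$,

$$
\mathbb E\|\tau_x-\bar Z_x\|\le CW^{-c}+Ce^{-\kappa(x-\ell_*)/20}.
$$

Each eigenstate is an eigenvector of $\bar Z_x$, so $|\langle\tau_x\rangle|\ge1-2\|\tau_x-\bar Z_x\|$. These sites contribute at most $\ell_*\ln2+CPW^{-c/2}+C$ to the expected maximum of Eq. (B1).

*Sites with $x>C_1P$.* We repeat the shell argument for $\tau_x$. Decreasing $\kappa$ by a constant factor if necessary, (U1) provides a truncation $\tau_{x,n}$ to distance $n$ with error $Ce^{-\kappa n}$, except with probability $2W^{-cn^\theta}$.

Only the bond to the inclusion fails to commute with $\tau_x$. On the good event for $n=x-2$, we therefore have

$$
\|\tau_x-F_x(\tau_x)\|\le Ce^{-\kappa(x-2)}/\Omega_x\le Ce^{-\kappa x/2}.
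$$

For $n\ge x$, replace $\tau_x$ by $\tau_{x,n}$. Use Lemma 1 to cut the chain beyond the segments $[-n,-1]$ and $[2n+1,3n]$. The resulting box has at most $P+4n$ sites. Its disorder law has density at most $(W/w)^P$ with respect to that of a homogeneous host. By LLA, it has a level spacing below $\sqrt{\Omega_n}$ with probability at most

$$
(W/w)^PC_0^{P+4n}\Omega_n^{\nu/2}.
$$

Otherwise Eq. (6) gives $\mu_n\le e^{-1/(2\Omega_n)}\le2\Omega_n$ at all its frequencies. The Hilbert–Schmidt bound then yields

$$
\|\Delta_n^{\rm box}(\tau_{x,n})\|\le C2^{P+4n}\Omega_n .
$$

Since $\Omega_n=W^{-cn}$ and $n>C_1P$, all these errors have expectation at most $CW^{-cn^\theta}$ once $C_1$ and $W$ are large. Summing over $n\ge x$ gives

$$
\mathbb E\|\tau_x-\bar\tau_x\|\le CW^{-cx^\theta}.
$$

The spectrum is simple, so $|\langle\tau_x\rangle|\ge1-\|\tau_x-\bar\tau_x\|$ in every eigenstate. The far sites thus contribute at most $C$ to Eq. (B1). ∎

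## Appendix C: Thermalization by the GUE inclusion

We use Gaussian resolvent identities [20], the stability analysis of the matrix Dyson equation [21], and the two-resolvent approach to eigenstate thermalization [22].

Fix the host fields and write $H=\lambda G+A$, where $\|A\|\le4L$. Put $b=2^P$, and let $T$ be the normalized partial trace over the inclusion. For a host operator $Y$, let $Y^\circ$ be its traceless part and $\|Y\|_2$ its Hilbert–Schmidt norm. On the full space, use $\|X\|_*^2=\operatorname{tr}T(X^\dagger X)$.

**Step 1: no host operator commutes too well with $A$.** We show that

$$
\|[A,Y]\|_*\ge\Gamma\|Y^\circ\|_2,\qquad\Gamma=L^{-1}(CLW)^{-N}. \tag{C1}
$$

This is a quantitative form of controllability from an end spin [23].

Let $\epsilon=\|[A,Y]\|_*$, $\chi(O)=\|[O,Y]\|_2$ and $\chi_x=\max_\alpha\chi(\sigma_x^\alpha)$. The Pauli operators on the two end spins of the inclusion are orthogonal to each other and to the identity. Hence $\chi(H_{\rm host})\le\epsilon$ and $\chi_{\pm1}\le W\epsilon$.

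Subtract from $H_{\rm host}$ its average over conjugation by the four Pauli matrices at $x$. What remains is the field at $x$ and the host bonds that contain $x$. The Leibniz rule for commutators gives

$$
\chi(\boldsymbol\sigma_x\cdot\boldsymbol\sigma_{x+1})\le CLW(\epsilon+\chi_x+\chi_{x-1}),
$$

with $\chi_0=0$. The swap $\frac12(1+\boldsymbol\sigma_x\cdot\boldsymbol\sigma_{x+1})$ conjugates $\sigma_x^\alpha$ into $\sigma_{x+1}^\alpha$, so $\chi_{x+1}$ obeys the same bound. By induction, $\chi_x\le(CLW)^{|x|}\epsilon$ on both sides. Averaging $Y$ over Pauli conjugations one site at a time gives $\|Y^\circ\|_2\le\sum_x\chi_x$, which proves Eq. (C1).

**Step 2: resolvent equations.** Put $a=A/\lambda$, so that $\|a\|\le4/L$. Let $R=(G+a-z)^{-1}$, where $z=E+iy$ and $|E|\le1$. Choose

$$
y=\Big(\frac{\Gamma}{Ld\lambda}\Big)^2,\qquad\vartheta=\frac{d^2}{y^8b}.
$$

The hypothesis on $P$ ensures that $L$ is large and that $\vartheta\le cy^2/d$. Define

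$$
g=\mathbb E\,TR,\qquad M=(a-z-g)^{-1},\qquad K=y+\operatorname{Im}g.
$$

Since $\operatorname{Im}g\ge0$, we have $\|M\|\le1/y$.

Let $O$ be a Hermitian host operator with $\|O\|\le2$, and let $R^\sharp$ denote $R$ or $R^\dagger$. Gaussian integration by parts gives

$$
\mathbb E\,GR=-\mathbb E\,(TR)R,
$$

$$
\mathbb E\,GROR^\sharp=-\mathbb E\,(TR)ROR^\sharp-\mathbb E\,T(ROR^\sharp)R^\sharp .
$$

Each entry of $TR$ and of $T(ROR^\sharp)$ is Lipschitz in $G$, with constant $Cy^{-3}\sqrt{d/b}$ in the Hilbert–Schmidt norm. By the Gaussian Poincaré inequality, these two matrices fluctuate by at most $Cd^2y^{-3}/b$ in root mean square. Replacing them by their means, and setting $X=O+\mathbb E\,T(ROR^\sharp)$, yields

$$
g=TM+\mathcal O(\vartheta),\qquad X-T(MXM^\sharp)=O+\mathcal O(\vartheta). \tag{C2}
$$

The errors are in operator norm.

Let $m(z)$ be the root of $m^2+zm+1=0$ with positive imaginary part. For $|E|\le1$ and $0<\operatorname{Im}z\le10$, it satisfies $|m|<1$ and $\operatorname{Im}m\ge c$. If $\|g-m\|\le\frac14$, then $\|(z+g)^{-1}\|\le\frac43$, and the first equation in (C2) gives

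$$
(g-m)(g-1/m)=\mathcal O(1/L).
$$

Since $\operatorname{Im}(g-1/m)\ge c$, this improves the bound to $\|g-m\|\le C/L$. The weaker bound holds at $\operatorname{Im}z=10$, and the same estimates are valid between $10$ and $y$. By continuity,

$$
M=m+\mathcal O(1/L),\qquad K=\operatorname{Im}m+\mathcal O(1/L). \tag{C3}
$$

**Step 3: stability.** For $R^\sharp=R$, Eqs. (C2) and (C3), together with $|1-m^2|\ge c$, give $\|X\|\le C$.

Now let $R^\sharp=R^\dagger$, and suppose that $\operatorname{tr}KO=0$. We have $\operatorname{Im}M=MKM^\dagger=M^\dagger KM$, and

$$
T\operatorname{Im}M=K-y+\mathcal O(\vartheta)\le K .
$$

Write $X=YK$, so that $\|Y\|_2\le C\sqrt d\,y^{-2}$. Expand the square below, and apply the last inequality to its two diagonal terms:

$$
\begin{aligned}
\|K^{1/2}[M,Y]K^{1/2}\|_*^2&\le2\operatorname{Re}\operatorname{tr}Y^\dagger K\big[X-T(MXM^\dagger)\big]\\
&\le C\sqrt d\,\|Y^\circ\|_2+C .
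\end{aligned} \tag{C4}
$$

The second line uses Eq. (C2). The scalar part of $Y$ drops out because $\operatorname{tr}KO=0$.

Next,

$$
[a,Y]=-M^{-1}[M,Y]M^{-1}+[g,Y].
$$

By Eqs. (C2) and (C3), it follows that $\|[a,Y]\|_*\le C\|[M,Y]\|_*+C\vartheta\|Y\|_2$. Combining this with Eqs. (C1) and (C4) gives $\|Y^\circ\|_2\le C\sqrt d(\lambda/\Gamma)^2$.

Finally,

$$
b^{-1}\mathbb E\operatorname{Tr}(ROR^\dagger O)=\operatorname{tr}(Y^\circ KO)-\operatorname{tr}O^2 .
$$

Together with the case $R^\sharp=R$, this proves

$$
2^{-L}\,\mathbb E\operatorname{Tr}(\operatorname{Im}R\;O\,\operatorname{Im}R\;O)\le C(\lambda/\Gamma)^2. \tag{C5}
$$

**Step 4: eigenstates.** Let $\hat K=K/\operatorname{tr}K$. Apply Eq. (C5) to $O=\Sigma-\operatorname{tr}(\hat K\Sigma)$ for each of the $d^2$ Pauli strings $\Sigma$ of the host. All terms in the spectral expansion of the trace are nonnegative. Keeping the diagonal ones and summing over $\Sigma$ gives

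$$
2^{-L}\,\mathbb E\sum_k\frac{y^2\,d\,\|\rho_k-\hat K\|_2^2}{[(E_k/\lambda-E)^2+y^2]^2}\le Cd^2(\lambda/\Gamma)^2 .
$$

By Eq. (C3), $d\|\hat K-\mathbb 1/d\|_2^2\le C/L^2$ for every $|E|\le1$. Integrate over $E$, and for each level in the window keep only $|E-E_k/\lambda|\le y$. This yields

$$
2^{-L}\,\mathbb E\sum_{|E_k|\le\lambda/2}d\,\|\rho_k-\mathbb 1/d\|_2^2\le\frac C{L^2}+Cyd^2(\lambda/\Gamma)^2\le\frac C{L^2}. \tag{C6}
$$

The first bound in Eq. (14) follows from $\|\cdot\|_1^2\le d\|\cdot\|_2^2$.

For the second bound, note that adding or removing a subsystem of dimension $n$ multiplies the purity by at most $n$. The states in Eq. (12) therefore satisfy $\operatorname{tr}\rho_\pm^2\le2^{N+1}\operatorname{tr}\rho_k^2$. The interior rotation changes neither $E_k$ nor $\rho_k$, so

$$
\mathbb E_U\Big[\frac L2\ln2-S\Big]\le2^{L/2}\,\mathbb E_U\operatorname{tr}\rho_{\rm half}^2\le8d\operatorname{tr}\rho_k^2=8+8d\|\rho_k-\mathbb 1/d\|_2^2 .
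$$

Equation (C6) completes the proof. ∎
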